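# The strong Pytkeev property of function spaces: necessary and sufficient conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Banakh and Leiderman proved that $C_{\mathcal I}(X,Y)$ inherits the strong Pytkeev property from $Y$ at constant functions, provided that $X$ has a countable $k$-network and the ideal $\mathcal I$ is discretely complete. We determine exactly which pairs $(X,\mathcal I)$ satisfy this conclusion, and we extend it to non-constant functions. For zero-dimensional $X$ and regular $Y$, and also for Tychonoff $X$ and regular equiconnected $Y$, we characterize the property at every function and for every ideal. We also answer a question of Gabriyelyan and Kąkol in the negative: for separable metrizable $X$, the functor $C_k(X,\cdot)$ preserves $\mathfrak P$-spaces if and only if $X$ is locally compact.

## 1. Introduction

A set $A$ *accumulates* at a point $z$ if every neighborhood of $z$ contains infinitely many points of $A$. A family $\mathcal N$ is a *Pytkeev network at $z$* if for every neighborhood $U$ of $z$ and every set $A$ there is $N\in\mathcal N$ with $z\in N\subset U$, such that $N\cap A$ is infinite if $A$ accumulates at $z$. A space has the *strong Pytkeev property* (SP) at $z$ if it has a countable Pytkeev network at $z$. It has SP if it has SP at every point. A *$\mathfrak P$-space* is a regular space with a $\sigma$-locally finite family that is a Pytkeev network at every point. Regular spaces are assumed to be $T_1$.

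Throughout, $X$ is a nonempty Hausdorff space. The family $\mathcal I$ is an *ideal of compact sets*: it consists of compact sets, covers $X$, and is closed under finite unions and closed subsets. Put $[S,P]=\{g\in C(X,Y):g(S)\subset P\}$. The sets $[K,U]$, with $K\in\mathcal I$ and $U$ open, form a subbase of $C_{\mathcal I}(X,Y)$. We write $C_k$ when $\mathcal I$ consists of all compact sets. The ideal is *discretely complete* if it contains every compact set $A$ such that $A\setminus K$ is countable and discrete for some $K\in\mathcal I$.

### Previous results

* Banakh and Leiderman [BL, Theorem 2.2] proved the following. If $X$ has a countable $k$-network, $\mathcal I$ is discretely complete, and $Y$ has SP at $y$, then $C_{\mathcal I}(X,Y)$ has SP at the constant function $\bar y$. They also showed that SP can fail at non-constant functions [BL, Example 4.6]. Banakh [B2] proved a variant with the same hypotheses on $(X,\mathcal I)$.
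* The space $C_k(X,\mathbb R)$ has SP when $X$ is Polish [TZ], an $\aleph_0$-space [B1], or Čech-complete and Lindelöf [GKL]. Gartside and Morgan [GM] showed that, for Tychonoff $X$, it has SP exactly when $X$ is *Lindelöf cofinally $\Sigma$*. (I quote [GM] from memory; no proof below depends on it.)
* Gabriyelyan and Kąkol [GK] proved that $C_k(X,Y)$ has SP if $X$ is an $\aleph_0$-space and $Y$ is a $\mathfrak P$-space. They asked whether it is then a $\mathfrak P$-space [GK, Question 6.2]. The answer is positive if $Y$ has a countable Pytkeev network [B1] or is metrizable [BG].

### New results

Consider the following properties of a decreasing sequence $(M_j)_{j\in\omega}$ of subsets of $X$.

* **(a)** There is $L\in\mathcal I$ such that every open set containing $L$ contains some $M_j$.
* **(b)** If, for each $j$, $\mathcal G_j$ is a finite family of sets each meeting $M_j$, then some $C\in\mathcal I$ meets every member of $\bigcup_j\mathcal G_j$.
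* **(b°)** The same holds for finite families $\mathcal G_j$ of *open* sets.

We say that $(X,\mathcal I)$ satisfies **(D)** if there is a countable family $\mathcal M$ such that, for every $K\in\mathcal I$, some decreasing sequence of members of $\mathcal M$ containing $K$ satisfies (a) and (b). Replacing (b) by (b°) defines the weaker condition **(D°)**.

A subset $Z\subset Y$ satisfies **(R)** if a single countable family of subsets of $Y$ is a Pytkeev network in $Y$ at every point of $Z$.

A space $Y$ is *equiconnected* if there is a continuous map $\lambda:Y\times Y\times[0,1]\to Y$ with
$$\lambda(u,v,0)=u,\qquad \lambda(u,v,1)=v,\qquad \lambda(u,u,t)=u. \tag{1}$$
Convex subsets of topological vector spaces are examples.

**Theorem A.** *Let $Y$ be regular and let $f\in C(X,Y)$.*

1. *If $(X,\mathcal I)$ satisfies (D°) and $f(X)$ satisfies (R), then $C_{\mathcal I}(X,Y)$ has SP at $f$.*
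2. *The converse holds if $|Y|\ge2$ and either $X$ is zero-dimensional, or $X$ is Tychonoff and $Y$ is equiconnected.*

The theorem of [BL] imposes no separation axiom on $Y$. The next result is its optimal form in that generality. Let $X^+=X\cup\{\infty\}$, where $X$ is an open subspace and the open neighborhoods of $\infty$ are the sets $X^+\setminus K$ with $K\in\mathcal I$.

**Theorem B.** *The following are equivalent.*

1. *$(X,\mathcal I)$ satisfies (D).*
2. *For every space $Y$, the space $C_{\mathcal I}(X,Y)$ has SP at every $f$ such that $f(X)$ is Hausdorff and satisfies (R).*
3. *Whenever a space $Y$ has SP at $y$, the space $C_{\mathcal I}(X,Y)$ has SP at $\bar y$.*
4. *$X^+$ has SP at $\infty$.*

The third theorem answers the question from [GK].

**Theorem C.**

1. *There is a paracompact $\mathfrak P$-space $Y$ such that, for every metrizable $X$ that is not locally compact, $C_k(X,Y)$ is not a $\mathfrak P$-space.*
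2. *If $X$ is locally compact, separable and metrizable, then $C_k(X,Y)$ is a $\mathfrak P$-space for every $\mathfrak P$-space $Y$.*

### Scope of the hypotheses

For a discretely complete ideal, (a) implies (b). Indeed, choose a point of $G\cap M_j$ for each $j$ and each $G\in\mathcal G_j$, and let $A$ be the set of chosen points. Every neighborhood of $L$ contains all but finitely many points of $A$. Hence $L\cup A$ is compact, and $A\setminus L$ is discrete because $X$ is Hausdorff. Thus $L\cup A\in\mathcal I$.

It follows that the hypotheses of [BL] imply (D). Take $L=K$, and let $\mathcal M$ be a countable $k$-network closed under finite unions and intersections.

For the ideal of all compact sets, (D) and (D°) both reduce to the Lindelöf cofinally $\Sigma$ property. This holds, for instance, for all compact spaces and all perfect preimages of $\aleph_0$-spaces. So the characterization in [GM] is the case of Theorem A with $Y=\mathbb R$ and the compact-open topology.

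Condition (D) also holds for every ideal with a countable cofinal subfamily, whether or not it is discretely complete.

Finally, (D°) is strictly weaker than (D). Let $p$ be a free ultrafilter on $\mathbb N$, let $X=[0,1]$, and let $\mathcal I$ consist of the compact sets $K$ with $\{n:1/n\in K\}\notin p$. To verify (D°), take for $(M_j)$ a decreasing neighborhood base of $K$ consisting of finite unions of relatively open rational intervals. Obtain $C$ by adding to $K$ an irrational point from each $G\cap M_j$. On the other hand, $X^+$ contains the space $\mathbb N\cup\{p\}$ with $p=\infty$, and this space fails SP at $p$ [BL, Example 1.5]. So (D) fails by Theorem B.

## 2. Traps

Call an increasing sequence $(P_j)_{j\in\omega}$ of subsets of a space $Z$ a *trap at $z$* if:

* **(T1)** $\bigcup_jP_j$ is a neighborhood of $z$;
* **(T2)** for any finite sets $F_j\subset Z\setminus P_j$, some neighborhood of $z$ meets $F_j$ for only finitely many $j$.

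A trap *in $U$* is one whose terms are subsets of $U$. Let $\ddot z$ denote the intersection of all neighborhoods of $z$.

**Lemma 1.**

1. *The termwise intersection of finitely many traps at $z$ is a trap at $z$. So is any increasing sequence that contains a trap at $z$ termwise. If $h$ is continuous at $z'$, the preimage under $h$ of a trap at $h(z')$ is a trap at $z'$.*
2. *If $(P_j)$ is a trap at $z$ and $A$ accumulates at $z$, then some $A\cap P_j$ is infinite.*
3. *Let $\mathcal P$ be a Pytkeev network at $z$, let $U$ be a neighborhood of $z$, and let $(P_j)$ be increasing. Suppose that $\ddot z$ lies in some $P_j$, and so does each $P\in\mathcal P$ with $z\in P\subset U$. Then $(P_j)$ is a trap at $z$.*
4. *If $Z_0\subset Z$ satisfies (R), there is a countable family $\mathcal P'$ such that every open $U$ contains a sequence of members of $\mathcal P'$ that is a trap at every point of $U\cap Z_0$.*
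5. *Suppose that every member of a neighborhood subbase at $z$ contains a trap at $z$ with terms in a fixed countable family. Then $Z$ has SP at $z$.*

*Proof.* (1) A finite set disjoint from $P_j\cap P'_j$ is the union of one disjoint from $P_j$ and one disjoint from $P'_j$. This gives (T2) for intersections. The remaining assertions are immediate.

(2) Otherwise, apply (T2) to the finite sets $F_j=(A\cap P_{j+1})\setminus P_j$. Together with (T1), this gives a neighborhood of $z$ meeting $A$ in a finite set.

(3) Let $\ddot z\subset P_{j_0}$. Suppose a set $A$ misses $P_{j_0}$ and has finite intersection with every $P_j$. Then $A$ does not accumulate at $z$. Since $A\cap\ddot z=\emptyset$, some neighborhood of $z$ misses $A$. Apply this to $Z\setminus\bigcup_jP_j$ and to $\bigcup_{j\ge j_0}F_j$.

(4) Let $\mathcal P$ witness (R). For $P\in\mathcal P$, the set $\ddot P=\bigcup_{w\in P}\ddot w$ lies in every open set containing $P$. Let $\mathcal P'$ consist of all finite unions of such sets, including the empty union. The members of $\mathcal P'$ contained in $U$ form a countable directed family. Take an increasing cofinal sequence in it and apply (3).

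(5) By (1), (2) and (T1), the finite intersections of members of the family form a Pytkeev network at $z$. ∎

The next lemma isolates an argument from [BL, Proposition 1.4].

**Lemma 2.** *Suppose $Z$ has SP at $z$. Then $Z$ is countably tight at $z$. Moreover, for every trap $(P_j)$ at $z$ there is an open $V\ni z$ such that no sequence with $z_j\in Z\setminus P_j$ for all $j$ has a cluster point in $V$.*

*Proof.* Let $z\in\overline A$. If $A$ does not accumulate at $z$, then $z$ is in the closure of a finite subset of $A$. Otherwise, choose a point in each nonempty set $N\cap A$, where $N$ runs over a countable Pytkeev network at $z$. The chosen points have $z$ in their closure. This proves countable tightness.

Now suppose that no such $V$ exists. By countable tightness, $z\in\overline{\{w_n:n\in\omega\}}$, where each $w_n$ is a cluster point of a sequence $(z_{n,j})_j$ with $z_{n,j}\notin P_j$. Every open neighborhood of $z$ contains some $w_n$. It therefore meets $F_j=\{z_{n,j}:n\le j\}$ for infinitely many $j$, contrary to (T2). ∎

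We shall also use the following consequence of the compactness of $L$:
$$\text{under (a), every sequence with }x_j\in M_j\text{ has a cluster point in }L. \tag{2}$$
Indeed, otherwise some open neighborhood of $L$ would contain $x_j$ for only finitely many $j$.

## 3. Sufficiency, and the proof of Theorem B

The following lemma refines the selection argument of [BL, Theorem 2.2].

**Lemma 3.** *Let $f\in C(X,Y)$ and let $Q\subset Y$ be compact. Assume that:*

* *at every point of $Q$, the space $Y$ has SP and $(P_j)$ is a trap;*
* *$(E_j)$ is a decreasing sequence of open subsets of $X$ with $\bigcap_j\overline{E_j}\subset f^{-1}(Q)$;*
* *$(M_j)$ is decreasing and satisfies (a);*
* *either (b) holds, or (b°) holds and all $P_j$ are closed.*

*Then the sets $N_j=[M_j\cap E_j,P_j]$ form a trap at $f$ in $C_{\mathcal I}(X,Y)$.*

*Proof.* The sequence $(N_j)$ is increasing.

(T1) By Lemma 2 there is an open $V\supset Q$ containing no cluster point of any sequence with $y_j\notin P_j$. Put $L'=L\cap\bigcap_j\overline{E_j}\in\mathcal I$. Then $[L',V]$ is a neighborhood of $f$.

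Suppose $g\notin\bigcup_jN_j$. Choose $x_j\in M_j\cap E_j$ with $g(x_j)\notin P_j$. By (2), the sequence $(x_j)$ has a cluster point $x\in L$, and necessarily $x\in L'$. Since $g(x)$ is a cluster point of $(g(x_j))$, we have $g(x)\notin V$. Thus $[L',V]\subset\bigcup_jN_j$.

(T2) Let $F_j$ be finite sets of functions with $F_j\cap N_j=\emptyset$. For $g\in F_j$, the set $G_{j,g}=E_j\setminus g^{-1}(P_j)$ meets $M_j$, and it is open if $P_j$ is closed. By (b) or (b°), there are $C\in\mathcal I$ and points $x_{j,g}\in C\cap G_{j,g}$.

The finite set $F'_j=\{g(x_{j,g}):g\in F_j\}$ misses $P_j$. By (T2) at the points of the compact set $Q$, there is an open $W\supset Q$ that misses $F'_j$ for all large $j$.

The compact sets $C\cap\overline{E_j}$ decrease, and their intersection lies in $f^{-1}(W)$. So $f\in[C\cap\overline{E_m},W]$ for some $m$. For all large $j\ge m$ and all $g\in F_j$, we have $x_{j,g}\in C\cap\overline{E_m}$ and $g(x_{j,g})\notin W$. Hence this neighborhood of $f$ misses $F_j$ for all large $j$. ∎

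**Proof of Theorem A(1) and of (1)⇒(2) in Theorem B.** The space $Z=f(X)$ is Hausdorff, and by (R) it has a countable network. For each pair of network elements that have disjoint open neighborhoods in $Z$, fix such neighborhoods. Let $\mathcal H$ be the countable family generated by these open sets, $\emptyset$ and $Z$ under finite unions and intersections.

Let $Q\subset Z$ be compact and let $z\in Z\setminus Q$. Each point of $Q$ lies in a member of $\mathcal H$ whose closure misses $z$. By compactness, so does $Q$. Hence there is a decreasing sequence $H_j\in\mathcal H$ with $Q\subset H_j$ and $\bigcap_j\operatorname{cl}_ZH_j=Q$.

Let $\mathcal P'$ be given by Lemma 1(4) for $Z\subset Y$. Let $[K,U]$ be a subbasic neighborhood of $f$. Take $(H_j)$ for $Q=f(K)$, put $E_j=f^{-1}(H_j)$, and take $(M_j)$ for $K$ from (D) or (D°).

Under (D), choose sets $P_j\in\mathcal P'$ forming a trap in $U$ at every point of $Q$. Under (D°) with $Y$ regular, choose such a trap in an open $U'$ with $Q\subset U'\subset\overline{U'}\subset U$, and replace its terms by their closures.

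By Lemma 3, the sets $[M_j\cap E_j,P_j]$ form a trap at $f$. They lie in $[K,U]$ because $K\subset M_j\cap E_j$. They also belong to a countable family that does not depend on $K$ and $U$. Lemma 1(5) completes the proof. ∎

**The rest of Theorem B.** The implication (2)⇒(3) is immediate.

(3)⇒(4). Let $Y=\{0,1\}$ with open sets $\emptyset,\{0\},Y$. Define $e:X^+\to C_{\mathcal I}(X,Y)$ by $e(x)=\chi_{\{x\}}$ and $e(\infty)=\bar0$. Then $e^{-1}([K,\{0\}])=X^+\setminus K$ for all $K\in\mathcal I$. So $e$ is continuous at $\infty$, and it pulls traps in $[K,\{0\}]$ back to traps in $X^+\setminus K$. Apply parts (4) and (5) of Lemma 1.

(4)⇒(1). By Lemma 1(4), each set $X^+\setminus K$ contains a trap $(P_j)$ at $\infty$ with terms in a fixed countable family. Put $M_j=X\setminus P_j\supset K$.

If $F_j\subset M_j$ are finite, then by (T2) some member of $\mathcal I$ contains $F_j$ for all large $j$. Since $\mathcal I$ contains all finite sets, (b) follows.

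By Lemma 2, some $L\in\mathcal I$ contains every cluster point of every sequence with $x_j\in M_j$. Suppose an open $G\supset L$ contains no $M_j$, and choose $x_j\in M_j\setminus G$. By (b), this sequence lies in a compact set, so it has a cluster point outside $G$. This contradiction proves (a). ∎

## 4. Necessity: proof of Theorem A(2)

Put $T=\{0,1\}$ in the zero-dimensional case and $T=[0,1]$ in the equiconnected case. In both cases there is a continuous $\lambda:Y\times Y\times T\to Y$ satisfying (1). Also, if $K\subset G\subset X$ with $K$ compact and $G$ open, some $\varphi\in C(X,T)$ equals $1$ near $K$ and vanishes off $G$.

For $\varphi\in C(X,T)$ and $y\in Y$, define
$$f_{\varphi,y}(x)=\lambda(f(x),y,\varphi(x)).$$
This function equals $f$ where $\varphi=0$, and equals $y$ where $\varphi=1$. We need two facts.

* **(F1)** For fixed $\varphi$, the map $y\mapsto f_{\varphi,y}$ is continuous.
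* **(F2)** For every neighborhood $O$ of $f$ and every $z\in Y$, there is an open $V\ni z$ such that $f_{\varphi,y}\in O$ whenever $y\in V$ and $\varphi$ vanishes off $f^{-1}(V)$.

Fact (F1) follows from the tube lemma. For (F2) it suffices to treat $O=[K,U]$. If $z\notin f(K)$, take $V=Y\setminus f(K)$. If $z\in f(K)$, use the compactness of $T$ to find $V\ni z$ with $\lambda(V\times V\times T)\subset U$.

Assume that $C_{\mathcal I}(X,Y)$ has SP at $f$. By Lemma 1(4), fix a countable family $\mathcal N$ such that every neighborhood of $f$ contains a trap at $f$ with terms in $\mathcal N$. For a set $N$ of functions, write $N(S)=\{g(x):g\in N,\ x\in S\}$ and $N(x)=N(\{x\})$. Note that every neighborhood of $f$ contains all continuous functions that agree with $f$ on a suitable member of $\mathcal I$.

**Step 1: (D°) holds.** Choose disjoint open sets $U_0\ni y_0$ and $U_1\ni y_1$ in $Y$. The closed sets $X_i=f^{-1}(Y\setminus U_i)$ cover $X$. For $N\in\mathcal N$ put
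$$M(N)=\{x\in X:\text{there is no }\varphi\text{ with }\varphi(x)=1\text{ and }f_{\varphi,y_0},f_{\varphi,y_1}\in N\}.$$
Let $\mathcal M=\{M(N):N\in\mathcal N\}$.

Given $K\in\mathcal I$, take a trap $(N_j)$ from $\mathcal N$ in the neighborhood $\bigcap_{i<2}[K\cap X_i,Y\setminus\{y_i\}]$ of $f$. The sets $M_j=M(N_j)$ decrease. They contain $K$, because $x\in K\cap X_i$ and $\varphi(x)=1$ imply $f_{\varphi,y_i}\notin N_j$.

To prove (a), choose $L\in\mathcal I$ such that $\bigcup_jN_j$ contains every function agreeing with $f$ on $L$. Given an open $G\supset L$, take $\varphi$ equal to $0$ on $L$ and to $1$ off $G$. Both functions $f_{\varphi,y_i}$ lie in some $N_j$, and then $M_j\subset G$.

To prove (b°), let $G\in\mathcal G_j$. Take $\varphi$ that vanishes off $G$ and equals $1$ at a point of $G\cap M_j$. One of the two functions $f_{\varphi,y_i}$ lies outside $N_j$; call it $g_{j,G}$. By (T2), some neighborhood of $f$ omits all $g_{j,G}$ with $j$ large. So there is $C\in\mathcal I$ on which none of these functions agrees identically with $f$. Since $g_{j,G}=f$ off $G$, the set $C$ meets every $G\in\mathcal G_j$ for all large $j$. Adding finitely many points to $C$ gives (b°).

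**Step 2: $f(X)$ has a countable network.** Call $S\subset X$ *$N$-small* if $f(S)\subset N(x)$ for every $x\in S$. For each pair $(M,N)\in\mathcal M\times\mathcal N$ such that $M$ is a finite union of $N$-small sets, fix one such finite cover. Let $\mathcal S$ be the countable family of all sets in these covers. We show that $\mathcal Q=\{f(S):S\in\mathcal S\}$ is a network for $f(X)$.

Let $x\in X$ and let $U\ni f(x)$ be open. Take a trap $(N_j)$ from $\mathcal N$ in $[\{x\},U]$. By Lemma 2, choose an open $O\ni f$ containing no cluster point of any sequence with $g_j\notin N_j$. Take $(M_j)$ and $L$ from Step 1 for $K=\{x\}$.

For $p\in L$, let $V_p\ni f(p)$ be given by (F2) for $O$. Choose $\varphi_p$ vanishing off $f^{-1}(V_p)$ such that the closed set $B_p=\varphi_p^{-1}(1)$ is a neighborhood of $p$. We claim that, for all large $j$,
$$f_{\varphi_p,f(x')}\in N_j\quad\text{for every }x'\in M_j\cap B_p. \tag{3}$$

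Otherwise, by monotonicity, (3) fails for every $j$, say at $x_j\in M_j\cap B_p$. By (2), the sequence $(x_j)$ has a cluster point $x'\in B_p$. By (F1), the function $f_{\varphi_p,f(x')}$ is a cluster point of the functions $f_{\varphi_p,f(x_j)}\notin N_j$. But it lies in $O$, since $f(x')\in V_p$. This contradiction proves (3).

The function in (3) is constantly $f(x')$ on $B_p$. So $M_j\cap B_p$ is $N_j$-small for all large $j$. Finitely many sets $B_p$ cover a neighborhood of $L$, and hence cover $M_j$ for all large $j$. Thus a finite cover was fixed for some pair $(M_j,N_j)$. If $S$ is a member of that cover containing $x$, then
$$f(x)\in f(S)\subset N_j(x)\subset U.$$

**Step 3: if $(N_j)$ is a trap at $f$ and $x\in X$, then $(N_j(x))$ is a trap at $z=f(x)$.** By (F2), the function $f$ is in the closure of $\{f_{\varphi,z}:\varphi(x)=1\}$. By countable tightness, there are $\varphi_n$ with $\varphi_n(x)=1$ and $f\in\overline{\{f_{\varphi_n,z}:n\in\omega\}}$. Together with (F1), this shows:
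$$\text{for each open }O\ni f\text{ there is }n\text{ such that }\{y:f_{\varphi_n,y}\in O\}\text{ is a neighborhood of }z. \tag{4}$$

Since $f_{\varphi_n,y}(x)=y$, applying (4) to an open $O\subset\bigcup_jN_j$ gives (T1).

For (T2), let $F_j\subset Y\setminus N_j(x)$ be finite. The finite set $\{f_{\varphi_n,y}:n\le j,\ y\in F_j\}$ misses $N_j$. So some open $O\ni f$ misses these sets for all large $j$. The neighborhood of $z$ given by (4) then misses $F_j$ for all large $j$.

**Step 4: $f(X)$ satisfies (R).** We show that the countable family
$$\{N(M\cap f^{-1}(Q)):N\in\mathcal N,\ M\in\mathcal M,\ Q\in\mathcal Q\}$$
is a Pytkeev network at each point $f(x)$.

Given a neighborhood $U$ of $f(x)$, choose open sets $V,W$ and $Q\in\mathcal Q$ with
$$f(x)\in Q\subset V\subset\overline V\subset W\subset\overline W\subset U.$$
Take $(M_n)$ from Step 1 for $K=\{x\}$. Enumerate $\mathcal N=\{N^n:n\in\omega\}$, and put $P^n=N^n(M_n\cap f^{-1}(Q))$. Then $N^n(x)\subset P^n$.

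For each $n$ with $P^n\not\subset U$, there is $g_n\in N^n$ such that the open set $f^{-1}(V)\setminus g_n^{-1}(\overline W)$ meets $M_n$. By (b°), some $C\in\mathcal I$ meets all these open sets. The neighborhood $O=[C\cap f^{-1}(\overline V),W]$ of $f$ therefore contains no $g_n$. Consequently, $N^n\subset O$ implies $P^n\subset U$.

Take a trap $(N^{n_j})_j$ in $O$. Then $N^{n_j}(x)\subset P^{n_j}\subset U$ for all $j$. By Step 3, $f(x)\in P^{n_j}$ for all large $j$. If $A$ accumulates at $f(x)$, then Step 3 and Lemma 1(2) show that $P^{n_j}\cap A$ is infinite for all large $j$. ∎

Theorem A extends the main theorem of [GK]. It also identifies exactly the regular ranges for which that theorem holds.

**Corollary.**

1. *If $(X,\mathcal I)$ satisfies (D°), then $C_{\mathcal I}(X,Y)$ has SP for every $\mathfrak P$-space $Y$.*
2. *For regular $Y$, the space $C_k(X,Y)$ has SP for every $\aleph_0$-space $X$ if and only if every subspace of $Y$ with a countable network satisfies (R).*

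*Proof.* (1) Given an open cover of $X$, condition (a) shows that each point lies in some $M\in\mathcal M$ covered by finitely many of its members. So $X$ is Lindelöf, and hence so is $f(X)$ for every $f$. Thus $f(X)$ meets only countably many members of a $\sigma$-locally finite Pytkeev network of $Y$. These members witness (R).

(2) Continuous images of $\aleph_0$-spaces have countable networks, so Theorem A(1) gives sufficiency. Conversely, assume $|Y|\ge2$, and let $\emptyset\ne Z\subset Y$ have a countable network. The network elements and their complements generate a finer topology on $Z$, which is zero-dimensional, separable and metrizable. Call the resulting space $X$, and apply Theorem A(2) to the inclusion $X\to Y$. ∎

## 5. Proof of Theorem C(1)

### The space $Y$

Let $B=\omega^\omega$, regarded as a set. Let $J$ be the metric hedgehog with spines indexed by $B$. Its points are $\langle b,u\rangle$, with $b\in B$ and $u\in[0,1]$, where all points $\langle b,0\rangle$ are identified with a center $o$. The distance is $|u-v|$ on a single spine and $u+v$ between different spines. For $k\ge1$ put
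$$J_k=\{\langle b,u\rangle:b\in B,\ u<1/k\},\qquad I_{b,k}=\{\langle b,u\rangle:u\ge1/k\}.$$
The family $\{I_{b,k}\}_{b\in B}$ is discrete in $J$. The set $J_k\cup I_{b,k}$ is open and contains the closure of $J_{k+1}\cup I_{b,k+1}$.

For $s\in B^n$, let $[s]=\{y\in B^\omega:y|n=s\}$, and let $c(s)$ be the finite matrix $(s(l)(m))_{l,m<n}$. The map $c$ has countable range. If $y\ne z$ in $B^\omega$, then for all large $k$,
$$c(s)\ne c(y|n)\quad\text{whenever }n\ge k\text{ and }s\in B^n\text{ extends }z|k. \tag{5}$$

Put
$$Y=B^\omega\cup(B^{<\omega}\times\omega\times J).$$
Each *hedgehog* $\{(s,i)\}\times J$ is declared to be an open copy of $J$. For $y\in B^\omega$, $n\ge k\ge1$ and $j\in\omega$, let $W(y,k,n,j)=W_1\cup W_2\cup W_3$, where
$$\begin{aligned}
W_1&=\{s\in B^n:s\supset y|k,\ c(s)\ne c(y|n)\}\times[j,\omega)\times J,\\
W_2&=\{y|n\}\times[j,\omega)\times J_k,\\
W_3&=\{y|n\}\times[j,\omega)\times I_{y(n),k}.
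\end{aligned}$$
The basic neighborhoods of $y$ are
$$U(y,k,\psi)=[y|k]\cup\bigcup_{n\ge k}W(y,k,n,\psi(n)),\qquad k\ge1,\ \psi\in\omega^\omega.$$

These sets decrease as $k$ and $\psi$ increase, and they have open traces on the hedgehogs. If $z\in[y|k]$ and $z\neq y$, then (5) gives $U(z,k',\psi)\subset U(y,k,\psi)$ for large $k'$. So we have defined a topology in which these sets are open.

For $t\in B^{<\omega}$, the *cone* $Y_t=[t]\cup\{(s,i,p):s\supset t\}$ is open. For each $n$, the cones with $|t|=n$ and the hedgehogs with $|s|<n$ partition $Y$ into open sets. Hence $Y$ is Hausdorff, and the hedgehogs form a $\sigma$-discrete family of clopen sets. Also $\overline{U(y,k+1,\psi)}\subset U(y,k,\psi)$, so $Y$ is regular.

**$Y$ is paracompact.** Let an open cover be given. For each nonempty $t\in B^{<\omega}$, choose, if possible, one set $U(y,|t|,\psi)$ with $y\in[t]$ that lies in a member of the cover. The chosen sets cover $B^\omega$. They form a $\sigma$-discrete family, since each lies in its cone $Y_t$. Adding $\sigma$-discrete open refinements in the metrizable hedgehogs gives a $\sigma$-discrete open refinement of the cover. Since $Y$ is regular, it is paracompact.

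**$Y$ is a $\mathfrak P$-space.** The open subspace $Y\setminus B^\omega$ has a base that is $\sigma$-discrete in $Y$. Add to this base, for all $y,k,n,j$ as above, the sets
$$[y|k],\qquad [y|k]\cup W_1,\qquad [y|n]\cup W_2,\qquad [y|(n+1)]\cup W_3. \tag{6}$$

Fix $k,n,j$ and the value $c(y|n)$; there are countably many such choices. Sets of the first two kinds then depend only on $y|k$ and lie in $Y_{y|k}$. Sets of the third kind depend only on $y|n$ and lie in $Y_{y|n}$. So each of these three kinds forms a discrete family.

Sets of the fourth kind depend only on $y|(n+1)$. They also form a discrete family, since each cone of level $n+1$ meets at most one of them and $\{I_{b,k}\}_b$ is discrete in $J$. Thus the whole family is $\sigma$-discrete.

It remains to check that it is a Pytkeev network at each $y\in B^\omega$. For $j=\psi(n)$, the sets (6) contain $y$ and lie in $U(y,k,\psi)$. Suppose a set $A$ has finite intersection with each of them, for every $n\ge k$. Then there is $\psi'\ge\psi$ such that $A$ misses every $W(y,k,n,\psi'(n))$. So $A\cap U(y,k,\psi')$ is finite, and $A$ does not accumulate at $y$.

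### The function space

Let $X$ be a metric space in which a point $x_\infty$ has no compact neighborhood. For each $i$, the closed ball of radius $2^{-i}$ about $x_\infty$ contains a sequence $(x_{i,m})_{m\in\omega}$ with no cluster point in $X$.

Choose continuous functions $\theta_{i,m}:X\to[0,1]$ that equal $1$ at $x_{i,m}$ and vanish outside the ball of radius $2^{-m}$ about $x_{i,m}$. For fixed $i$ and any compact subset of $X$, the function $\theta_{i,m}$ vanishes on that set for all large $m$.

For $s\in B^{<\omega}$, $b\in B$ and $i\in\omega$, define $g_{s,b,i}\in C(X,Y)$ by
$$g_{s,b,i}(x)=\bigl(s,\ i,\ \langle b,\theta_{i,b(i)}(x)\rangle\bigr).$$

Suppose that $\mathcal N=\bigcup_r\mathcal N_r$ is a Pytkeev network at every point of $C_k(X,Y)$, with each $\mathcal N_r$ locally finite. Say that $N$ *singles out $b$ at $(s,i)$* if
$$\{b'\in B:b'(i)=b(i),\ g_{s,b',i}\in N\}=\{b\}.$$
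For fixed $N,s,i$, only countably many $b$ are singled out, because each is determined by $b(i)$.

**Claim.** *For every $s$ there is $b\in B$ such that no $N\in\mathcal N$ singles out $b$ at $(s,i)$ for infinitely many $i$.*

*Proof.* For each $r$ and $i$, choose a neighborhood $O_{r,i}$ of the constant function with value $(s,i,o)$ that meets only finitely many members of $\mathcal N_r$. Collect these members, over all $r$ and $i$, into a countable family $\mathcal E$.

The set $O_{r,i}$ contains every function that equals $(s,i,o)$ on a suitable compact set. Hence there is $h_r(i)\in\omega$ such that $g_{s,b,i}\in O_{r,i}$ whenever $b(i)\ge h_r(i)$.

Uncountably many $b\in\omega^\omega$ eventually dominate every $h_r$. Choose one that is not singled out by any member of $\mathcal E$ at any $(s,i)$. If $N\in\mathcal N_r$ contains $g_{s,b,i}$ for infinitely many $i$, then $N$ meets some $O_{r,i}$, so $N\in\mathcal E$. This proves the claim. ∎

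Construct $y\in B^\omega$ recursively, taking for $y(n)$ the element given by the Claim for $s=y|n$. Put
$$a_{n,i}=g_{y|n,\,y(n),\,i},\qquad A=\{a_{n,i}:n\le i\},\qquad K=\{x_\infty\}\cup\{x_{i,\,y(n)(i)}:n\le i\}.$$

The set $K$ is compact, since each $i$ contributes finitely many points, all within distance $2^{-i}$ of $x_\infty$. The functions $a_{n,i}$ are pairwise distinct. The entire range of $a_{n,i}$ lies in $U(y,k,\psi)$ whenever $n\ge k$ and $i\ge\psi(n)$. Hence $A$ accumulates at the constant function $\bar y$.

Only countably many $N\in\mathcal N$ contain $\bar y$. Consider those among them that contain functions $a_{n,i}$ for infinitely many different $n$. For each such $N$, choose $a_{n_N,i_N}\in N$, with the indices $n_N$ pairwise distinct. Choose $\psi\in\omega^\omega$ with $\psi(n_N)>i_N$ for all these $N$. The range of $a_{n_N,i_N}$ misses $U(y,1,\psi)$. So none of these sets $N$ lies in the neighborhood
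$$O=[K,U(y,1,\psi)]$$
of $\bar y$.

Now take $N\in\mathcal N$ with $\bar y\in N\subset O$ and $N\cap A$ infinite. By the preceding paragraph, there is a single $n$ such that $a_{n,i}\in N$ for infinitely many $i\ge n$.

Fix such an $i$, and let $b'\ne y(n)$ satisfy $b'(i)=y(n)(i)$. The function $g_{y|n,b',i}$ sends the point $x_{i,y(n)(i)}\in K$ to $(y|n,i,\langle b',1\rangle)$, which is not in $U(y,1,\psi)$. Hence $g_{y|n,b',i}\notin N$.

Thus $N$ singles out $y(n)$ at $(y|n,i)$ for infinitely many $i$. This contradicts the choice of $y(n)$. ∎

## 6. Proof of Theorem C(2)

The space $C_k(X,Y)$ is regular because $Y$ is. Since $X$ is locally compact and second countable, there is a countable family $\mathcal S$ of compact sets such that the sets $[S,U]$, with $S\in\mathcal S$ and $U$ open, form a subbase. Let $\bigcup_j\mathcal P_j$ be a Pytkeev network at every point of $Y$, where the families $\mathcal P_j$ are increasing and locally finite.

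Call a pair of finite families $\mathcal E\subset\mathcal P_r$ and $\mathcal F\subset\mathcal P_j$ *$(r,j)$-admissible* if:

* each member of $\mathcal F$ meets only finitely many members of $\mathcal P_r$;
* each member of $\mathcal E$ meets a member of $\mathcal F$.

For such a pair and $S\in\mathcal S$, put
$$N(S,\mathcal E,\mathcal F)=\Bigl\{h:h(S)\subset\bigcup(\mathcal E\cup\mathcal F)\text{ and }h(S)\text{ meets every member of }\mathcal F\Bigr\}.$$

For fixed $S,r,j$, these sets form a locally finite family. Indeed, given $h$, take an open $W\supset h(S)$ meeting only finitely many members of $\mathcal P_j$. If $[S,W]$ meets $N(S,\mathcal E,\mathcal F)$, then every member of $\mathcal F$ meets $W$. This leaves finitely many choices of $\mathcal F$, and each allows finitely many choices of $\mathcal E$. Consequently, the family $\mathcal N$ of all finite intersections of sets $N(S,\mathcal E,\mathcal F)$ is $\sigma$-locally finite.

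It suffices to prove the following.

> If $f\in[S,U]$, there is a trap $(T_j)$ at $f$ such that each $T_j$ is covered by finitely many $N\in\mathcal N$ with $f\in N\subset[S,U]$.

By Lemma 1(1), this statement passes to finite intersections of subbasic neighborhoods. Then (T1), Lemma 1(2) and the pigeonhole principle show that $\mathcal N$ is a Pytkeev network at $f$.

For an open $V\supset f(S)$ and $z\in f(S)$, put
$$\mathcal F_j(V)=\{P\in\mathcal P_j:P\subset V,\ P\cap f(S)\ne\emptyset\},\qquad P_j(z,V)=\bigcup\{P\in\mathcal F_j(V):z\in P\}.$$
Each $\mathcal F_j(V)$ is finite. By Lemma 1(3), the sets $P_j(z,V)$ form a trap at $z$, and hence so do the larger sets $\bigcup\mathcal F_j(V)$. Note that $Y$ has SP, since its network is point-countable. Apply Lemma 3 with $Q=f(S)$, $M_j=S$, and $E_j$ the open $2^{-j}$-neighborhood of $S$. It shows that the sets $[S,\bigcup\mathcal F_j(V)]$ form a trap at $f$.

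In particular, $\mathcal E=\mathcal F_r(U)$ covers $f(S)$ for some $r$. For each $E\in\mathcal E$, choose $x_E\in S$ with $f(x_E)\in E$. Choose an open $V$ with $f(S)\subset V\subset U$ that meets only finitely many members of $\mathcal P_r$. By Lemma 1(1), the sets
$$T_j=\Bigl[S,\bigcup\mathcal F_j(V)\Bigr]\cap\bigcap_{E\in\mathcal E}\bigl[\{x_E\},P_j(f(x_E),V)\bigr]$$
form a trap at $f$.

For $g\in T_j$, let $\mathcal F$ consist of the members of $\mathcal F_j(V)$ that meet $g(S)$. Each of them lies in $V$. For each $E\in\mathcal E$, one of them contains both $g(x_E)$ and $f(x_E)$, and so meets $E$. Thus $(\mathcal E,\mathcal F)$ is $(r,j)$-admissible, and
$$f,g\in N(S,\mathcal E,\mathcal F)\subset[S,U].$$
Since $\mathcal F_j(V)$ has only finitely many subfamilies, the statement follows. ∎

## References

[B1] T. Banakh, *$\mathfrak P_0$-spaces*, Topology Appl. 195 (2015); arXiv:1311.1468.

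[B2] T. Banakh, *The strong Pytkeev$^\ast$ property of topological spaces*, arXiv:1607.03599.

[BG] T. Banakh, S. Gabriyelyan, *On the $C_k$-stable closure of the class of (separable) metrizable spaces*, Monatsh. Math. 180 (2016); arXiv:1412.2216.

[BL] T. Banakh, A. Leiderman, *The strong Pytkeev property in topological spaces*, Topology Appl. 227 (2017); arXiv:1412.4268. Numbering follows the arXiv text.

[GK] S. Gabriyelyan, J. Kąkol, *On $\mathfrak P$-spaces and related concepts*, Topology Appl. 191 (2015); arXiv:1412.1494.

[GKL] S. Gabriyelyan, J. Kąkol, A. Leiderman, *The strong Pytkeev property for topological groups and topological vector spaces*, Monatsh. Math. 175 (2014).

[GM] P. Gartside, J. Morgan, *Local networks for function spaces*, Houston J. Math. 45 (2019).

[TZ] B. Tsaban, L. Zdomskyy, *On the Pytkeev property in spaces of continuous functions (II)*, Houston J. Math. 35 (2009); arXiv:math/0701249.
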